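\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\theoremstyle{remark}
\newtheorem{rmq}[defn]{Remark}
\newtheorem{exple}[defn]{Example}
\theoremstyle{definition}
\newtheorem*{nota}{Notation}

\newcommand{\Rb}{\bar{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\TL}{\mathrm{TL}}

\title{A short proof of the categorification of the Temperley-Lieb algebra by bimodules on Weyl lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Gobet's categorification of the Kazhdan-Lusztig basis of the Temperley-Lieb algebra. Each of his bimodules is an explicit commutative algebra with one generator for each component of a planar diagram, and his product of bimodules is the gluing of diagrams.
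\end{abstract}

\tableofcontents

\section*{Introduction}

The aim of this note is to give a short proof of a theorem of Gobet \cite{G}, which categorifies the Temperley-Lieb algebra $\TL_n$ by bimodules.

Soergel bimodules \cite{S} categorify the Hecke algebra, and Elias \cite{E} showed that in type $A$ a quotient of their category categorifies $\TL_n$. The morphism spaces of this quotient are modules over the ring $\Rb$ of regular functions on the union $Z$ of the \emph{Weyl lines}, the lines cut out by reflecting hyperplanes. Following a suggestion of Elias, Gobet considered the $\Rb$-bimodules
$$B_i=\cO(V_i)\otimes_{\cO(V_i)^{s_i}}\cO(V_i),$$
where $V_i$ is the union of the Weyl lines not fixed pointwise by $s_i$, and multiplied them by a modified tensor product $\ast$. He proved that the products $B_w$ indexed by fully commutative elements are indecomposable and give the Kazhdan-Lusztig basis of $\TL_n$ in the split Grothendieck ring (\cite[\S3.5]{G}; theorem \ref{thm:main} below).

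His proof, the only one we know of, builds the products one factor at a time. It requires an inductive description of their annihilators, a case analysis for associativity, and a separate verification of each Temperley-Lieb relation. Indecomposability is then obtained from a long study of normal forms of fully commutative elements, through two auxiliary classes of bimodules.

We replace these steps by a closed formula. If $D$ is the planar diagram of a nonempty word $i_1\cdots i_m$, with its circles kept, and $\pi(D)$ is its set of connected components, then
$$B_{i_1}\ast\cdots\ast B_{i_m}\;\cong\; k[t]\big[\,y_p : p\in\pi(D)\,\big]\big/\big(y_p^2-t\big).$$
The left action is read at the top of $D$ and the right action at the bottom. The formula comes from a choice of coordinates. A point of $Z$ is a vector with at most two distinct entries, taken up to translation, and we translate it so that these entries are opposite. The resulting coordinates need not be regular on $Z$, but they are linear on each of the subvarieties that we use. Up to signs, these subvarieties are defined by equalities between coordinates, so that $\ast$ does nothing but identify variables. Apart from this observation we need only the diagram basis of $\TL_n$ and the Krull-Schmidt theorem. No result of \cite{G} is used.

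Several ingredients come from earlier work. Attaching a copy of a rank two algebra to each component of a diagram is Khovanov's idea \cite{K1}, and the algebra $k[t][y]/(y^2-t)$ is one of those studied in \cite{K3}. Alternating signs, and subvarieties defined by equating the coordinates at the two ends of an arc, appear in his work on Springer varieties \cite{K2}. Elias \cite{E} already interpreted the ideals of $Z$ and of its subvarieties in terms of cobordisms, using a functor of Vaz. From Gobet we keep the two criteria used at the end: a bimodule is shown to be indecomposable by finding a single generator, and bimodules are told apart by their annihilators. Our contribution is the formula above for his bimodules and his product, which makes both criteria immediate.

\medskip
\noindent\textit{Organization of the paper}. Section 1 introduces the coordinates and computes the rings of functions. Section 2 attaches bimodules to diagrams and computes their products. It ends with a supplement which defines $\ast$ on morphisms. Section 3 deduces the categorification theorem.

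\section{Coordinates on Weyl lines}

Let $n\geq 1$, let $N=\{1,\dots,n+1\}$ and let $k$ be a field of characteristic zero. The symmetric group $\cW$ of $N$, with simple reflections $s_i=(i,i+1)$, acts on its geometric representation $V=k^N/k(1,\dots,1)$. If $x_a$ are the coordinates of $k^N$, the differences $x_a-x_b$ span $V^*$. For a closed subset $X$ of a vector space we write $\cO(X)$ for its algebra of regular functions and $I(X)$ for its ideal. Linear forms have degree $2$.

\subsection{Weyl lines}

\begin{defn}
A \textbf{Weyl line} is a line of $V$ which is an intersection of reflecting hyperplanes. We write $Z$ for the union of the Weyl lines, and $\Rb=\cO(Z)$. We write $V_{(a,b)}$ for the union of the Weyl lines not contained in the hyperplane $x_a=x_b$, and $V_i=V_{(i,i+1)}$.
\end{defn}

An intersection of reflecting hyperplanes consists of the classes of the vectors which are constant on the blocks of some partition of $N$. It is a line when there are two blocks. Hence $Z$ is the set of classes of vectors with at most two distinct entries.

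Each $v\in Z$ therefore has a unique representative $(v_a)_{a\in N}$ whose set of entries is of the form $\{\lambda,-\lambda\}$, with $\lambda=0$ exactly when $v=0$. We call it the \textbf{centred representative}, and we define functions $z_a:Z\to k$ by
$$z_a(v)=(-1)^a v_a .$$
A point $v\in Z$ lies in $V_{(a,b)}$ if and only if $v_a=-v_b$. Thus
\begin{equation}\label{eq:Vab}
V_{(a,b)}=\{v\in Z\mid z_a(v)=z_b(v)\}\qquad\text{if $a-b$ is odd.}
\end{equation}

\subsection{Algebras attached to finite sets}

\begin{nota}
For a finite set $P$, put
$$A(P)=k[t][\,y_p:p\in P\,]/(y_p^2-t : p\in P),\qquad \deg y_p=2,\quad\deg t=4.$$
A map $h:P\to P'$ induces a morphism of graded $k[t]$-algebras $A(h):A(P)\to A(P')$, $y_p\mapsto y_{h(p)}$. Given maps $h:Q\to P$ and $h':Q\to P'$, we write $P\sqcup_Q P'$ for the quotient of $P\sqcup P'$ obtained by identifying $h(q)$ with $h'(q)$ for all $q\in Q$.
\end{nota}

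\begin{lem}\label{lem:A}
\begin{enumerate}
\item The monomials $y_J=\prod_{p\in J}y_p$, for $J\subset P$, form a $k[t]$-basis of $A(P)$. In particular $A(Q)\subset A(P)$ if $Q\subset P$, and $A(P\sqcup\{p\})=A(P)\oplus A(P)y_p$.
\item One has $A(P)\otimes_{A(Q)}A(P')\cong A(P\sqcup_Q P')$.
\item If $P\neq\emptyset$, then $A(P)=\cO(C_P)$, where
$$C_P=\{y\in k^P\mid y_p^2=y_{q}^2\text{ for all }p,q\in P\}.$$
\end{enumerate}
\end{lem}

\begin{proof}
The algebra $A(P)$ is the tensor product over $k[t]$ of the algebras $k[t][y_p]/(y_p^2-t)$, which gives (1). Both sides of (2) are the quotient of $A(P\sqcup P')$ by the relations $y_{h(q)}=y_{h'(q)}$.

For (3), the obvious map $A(P)\to\cO(C_P)$ is onto. Let $\sum_J c_J(t)y_J$ be in its kernel. Evaluating at $\lambda\varepsilon$, with $\lambda\in k^\times$ and $\varepsilon\in\{\pm1\}^P$, gives $\sum_J c_J(\lambda^2)\lambda^{|J|}\varepsilon_J=0$. The characters $\varepsilon\mapsto\varepsilon_J=\prod_{p\in J}\varepsilon_p$ are linearly independent, so $c_J(\lambda^2)=0$ for all $\lambda\neq0$. Hence $c_J=0$.
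\end{proof}

\subsection{Regular functions}

Let $f:N\to P$ be a map to a finite set. The linear map sending $y\in k^P$ to the class of $\big((-1)^ay_{f(a)}\big)_{a\in N}$ restricts to a map $\varphi_f:C_P\to Z$. Its comorphism is the morphism of graded algebras
$$\rho_f:\Rb\to A(P),\qquad x_a-x_b\mapsto(-1)^ay_{f(a)}-(-1)^by_{f(b)}.$$
Note that $\rho_{h\circ f}=A(h)\circ\rho_f$ for any $h:P\to P'$.

\begin{defn}
The map $f$ is \textbf{mixed} if $f(a)=f(b)$ for some $a,b$ with $a-b$ odd. In this case we put
$$Z_f=\{v\in Z\mid z_c(v)=z_d(v)\text{ whenever }f(c)=f(d)\}.$$
\end{defn}

The whole proof rests on the next lemma.

\begin{lem}\label{lem:key}
Let $f$ be mixed. Then $Z_f$ is a union of Weyl lines, and $\rho_f$ has kernel $I(Z_f)$ and image $A(f(N))$. The resulting isomorphism
$$\cO(Z_f)\cong A(f(N))$$
sends the restriction of $z_c$ to $y_{f(c)}$. In particular, $z_c=z_d$ on $Z_f$ if and only if $f(c)=f(d)$.
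\end{lem}

\begin{proof}
By lemma \ref{lem:A}(1) we may assume that $f$ is onto. Fix $a,b$ with $a-b$ odd and $f(a)=f(b)$. For $y\in C_P$, the entries of the vector $\big((-1)^cy_{f(c)}\big)_{c\in N}$ agree up to sign, and those in positions $a$ and $b$ are opposite. So this vector is the centred representative of $\varphi_f(y)$, that is,
$$z_c(\varphi_f(y))=y_{f(c)}\qquad\text{for all }c\in N.$$
Hence $\varphi_f$ maps $C_P$ injectively into $Z_f$. Conversely, any $v\in Z_f$ is the image of the point $y\in C_P$ defined by $y_{f(c)}=z_c(v)$. Thus $Z_f=\varphi_f(C_P)$, and this is a union of lines of $Z$.

On $Z_f$ we have $v_a+v_b=0$, so $z_c$ agrees there with
$$(-1)^c\Big(x_c-\frac{x_a+x_b}{2}\Big),$$
which is a linear form on $V$. The inverse of $\varphi_f:C_P\to Z_f$ is therefore regular, and $\varphi_f$ is an isomorphism onto $Z_f$. All the assertions follow.
\end{proof}

\section{Bimodules attached to planar diagrams}

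Bimodules are $\mathbb{Z}$-graded $\Rb$-bimodules on which the two actions of $k$ agree. Morphisms have degree zero, and the shift is given by $(M[m])_d=M_{d+m}$.

\subsection{Planar diagrams}

A \textbf{diagram} is a finite family of disjoint arcs and circles in a rectangle, taken up to isotopy, whose arcs join in pairs $n+1$ points of the top side and $n+1$ points of the bottom side. Each row of points is numbered by $N$ from left to right. The product $DD'$ is obtained by placing $D$ above $D'$, \emph{keeping all circles}. We write $\mathbf{1}$ for the diagram made of $n+1$ vertical arcs.

An arc is a \textbf{cup} if both its ends are on the top, and a \textbf{cap} if both are on the bottom. There are as many cups as caps. The ends of a cup or a cap have opposite parities, because the points between them are paired among themselves. We call a diagram \textbf{proper} if it has a cup. A product with a proper factor is proper, and $\mathbf 1$ is the only diagram without circles which is not proper.

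Let $\pi(D)$ be the set of connected components of $D$. Let $\ell_D,r_D:N\to\pi(D)$ send $a$ to the component containing the $a$-th top point and the $a$-th bottom point respectively. If $D$ is proper, both maps are mixed.

\begin{defn}
For a proper diagram $D$, let $M_D$ be the algebra $A(\pi(D))$, on which $\Rb$ acts on the left through $\rho_{\ell_D}$ and on the right through $\rho_{r_D}$. We also put $M_{\mathbf 1}=\Rb$.
\end{defn}

Let $D$ be proper. By lemma \ref{lem:key}, the left and right annihilators of $M_D$ are $I(Z_{\ell_D})$ and $I(Z_{r_D})$. By lemma \ref{lem:A}(1), adding a circle to $D$ has the effect
\begin{equation}\label{eq:circle}
M_{D\sqcup\bigcirc}\cong M_D\oplus M_D[-2].
\end{equation}

\subsection{Elementary bimodules}

Let $E_i$ be the diagram with one cup and one cap, each joining $i$ to $i+1$, and with $n-1$ vertical arcs.

\begin{lem}\label{lem:Bi}
The bimodule $B_i=\cO(V_i)\otimes_{\cO(V_i)^{s_i}}\cO(V_i)$ is isomorphic to $M_{E_i}$.
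\end{lem}

\begin{proof}
Write $\pi(E_i)=Q\sqcup\{p,p'\}$, where $p$ is the cup and $p'$ the cap. By \eqref{eq:Vab} we have $V_i=Z_{\ell_{E_i}}=Z_{r_{E_i}}$. Lemma \ref{lem:key} thus identifies $\cO(V_i)$ with $A(Q\sqcup\{p\})$ and also with $A(Q\sqcup\{p'\})$. In both cases the generators indexed by $Q$ are the functions $z_c$ with $c\neq i,i+1$, and the remaining one is $z_i$.

On $V_i$, the reflection $s_i$ exchanges two opposite entries of the centred representative. So it negates $z_i$, and it fixes $t=z_i^2$ and the $z_c$ with $c\neq i,i+1$. By lemma \ref{lem:A}(1) we get $\cO(V_i)^{s_i}=A(Q)$, and by lemma \ref{lem:A}(2),
$$B_i\cong A(Q\sqcup\{p\})\otimes_{A(Q)}A(Q\sqcup\{p'\})\cong A(Q\sqcup\{p,p'\})=M_{E_i}.\qedhere$$
\end{proof}

\subsection{Products and gluing}

Let $M,M'$ be bimodules. Let $X\subset Z$ be the zero set of the right annihilator of $M$, and $Y\subset Z$ the zero set of the left annihilator of $M'$. Gobet's product is
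$$M\ast M'=M\otimes_{\Rb}\cO(X\cap Y)\otimes_{\Rb}M'.$$
It commutes with shifts, since these do not change annihilators.

\begin{prop}\label{prop:glue}
If each of $D,D'$ is proper or equal to $\mathbf 1$, then
$$M_D\ast M_{D'}\cong M_{DD'}.$$
\end{prop}

\begin{proof}
If $D=\mathbf 1$, then $X=Z$ and the product is $\cO(Y)\otimes_{\Rb}M_{D'}$. This is $M_{D'}$, because $I(Y)$ annihilates $M_{D'}$. The case $D'=\mathbf 1$ is symmetric.

Let both diagrams be proper, and put $r=r_D$ and $\ell=\ell_{D'}$, so that $X=Z_r$ and $Y=Z_\ell$. The components of $DD'$ are obtained by gluing those of $D$ and $D'$ along the middle row:
$$\pi(DD')=\pi(D)\sqcup_N\pi(D').$$
Let $g:N\to\pi(DD')$ send $a$ to the component through the $a$-th middle point. The equivalence relation $g(a)=g(b)$ is generated by the relations $r(a)=r(b)$ and $\ell(a)=\ell(b)$. Hence $g$ is mixed and $X\cap Y=Z_g$. Lemma \ref{lem:key} gives
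$$\cO(X)=A(r(N)),\qquad \cO(X\cap Y)=A(g(N)),\qquad\cO(Y)=A(\ell(N)),$$
the two restriction maps being induced by $r(a)\mapsto g(a)$ and $\ell(a)\mapsto g(a)$.

In the first tensor product defining $M_D\ast M_{D'}$, the ring $\Rb$ acts on both factors through its quotient $\cO(X)$. In the second it acts through $\cO(Y)$. Using lemma \ref{lem:A}(2) twice, we obtain
\begin{align*}
M_D\ast M_{D'}&=A(\pi(D))\otimes_{A(r(N))}A(g(N))\otimes_{A(\ell(N))}A(\pi(D'))\\
&\cong A\big(\pi(D)\sqcup_{r(N)}g(N)\sqcup_{\ell(N)}\pi(D')\big).
\end{align*}
The last set is obtained by identifying $r(a)$, $g(a)$ and $\ell(a)$ for each $a$, so it is $\pi(DD')$. The isomorphism sends the generator of a component of $D$ or $D'$ to that of the component of $DD'$ containing it. It therefore respects the grading and the two outer actions.
\end{proof}

Together with lemma \ref{lem:Bi}, this gives:

\begin{cor}\label{cor:word}
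For any sequence $i_1,\dots,i_m$ and any choice of brackets,
$$B_{i_1}\ast\cdots\ast B_{i_m}\cong M_{E_{i_1}\cdots E_{i_m}}.$$
\end{cor}

In particular $\ast$ is associative on these bimodules. The corollary and \eqref{eq:circle} also give the Temperley-Lieb relations: $B_i\ast B_j\ast B_i\cong B_i$ for $|i-j|=1$, $B_i\ast B_j\cong B_j\ast B_i$ for $|i-j|>1$, and $B_i\ast B_i\cong B_i\oplus B_i[-2]$.

\begin{exple}
Let $n=2$. The diagram $E_1E_2$ has a cup $p$, a cap $p'$ and a third arc $u$, so
$$B_1\ast B_2\cong k[y_p,y_u,y_{p'}]/(y_p^2-y_u^2,\;y_u^2-y_{p'}^2).$$
The forms $x_1-x_2$ and $x_2-x_3$ act on the left by $-2y_p$ and $y_p+y_u$. They act on the right by $-y_u-y_{p'}$ and $2y_{p'}$.
\end{exple}

\subsection{The product on morphisms}\label{sec:mor}

In \cite{G} the product is defined on objects, and is extended to direct sums by bilinearity. We show here that this extension comes from a monoidal structure. This subsection is not needed to compute the Grothendieck ring.

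Consider the bimodules which are finitely generated on each side. Such a bimodule $M$ is noetherian, so it has a largest finite-dimensional graded sub-bimodule. Let $M^\flat$ be the quotient by it, and put
$$M\odot M'=(M\otimes_{\Rb}M')^\flat .$$
This is an additive bifunctor which commutes with shifts. A surjection with finite-dimensional kernel becomes an isomorphism under $(-)^\flat$, and tensoring with one of our bimodules preserves finite-dimensionality. So every bracketing of $M_1\odot\cdots\odot M_m$ is canonically identified with $(M_1\otimes_{\Rb}\cdots\otimes_{\Rb}M_m)^\flat$. Moreover $\Rb^\flat=\Rb$, as $\Rb$ is reduced and infinite-dimensional. The bimodules with $M^\flat=M$ thus form an additive monoidal category $(\mathcal{C},\odot)$ with unit $\Rb$.

\begin{prop}\label{prop:mor}
The bimodules $M_D$ belong to $\mathcal{C}$, and $M_D\odot M_{D'}\cong M_D\ast M_{D'}$.
\end{prop}

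\begin{proof}
We may assume that $D$ and $D'$ are proper. The module $M_D$ is free of finite rank over $k[t]$, and $t$ lies in the images of both $\rho_{\ell_D}$ and $\rho_{r_D}$. Hence $M_D\in\mathcal C$.

Put $X=Z_{r_D}$ and $Y=Z_{\ell_{D'}}$. In any large even degree $d$ we can choose, for each Weyl line $L$, a product $e_L$ of linear forms which vanishes on all the other Weyl lines but not on $L$. The $e_L$ form a basis of $\Rb_d$. In degree $d$, the ideal of a union of Weyl lines is spanned by the $e_L$ with $L$ not in that union. It follows that $K=I(X\cap Y)/(I(X)+I(Y))$ vanishes in large degrees, so it is finite-dimensional. Now the kernel of the surjection
$$M_D\otimes_{\Rb}M_{D'}=M_D\otimes_{\Rb}\frac{\Rb}{I(X)+I(Y)}\otimes_{\Rb}M_{D'}\longrightarrow M_D\ast M_{D'}$$
is a quotient of $M_D\otimes_{\Rb}K\otimes_{\Rb}M_{D'}$, hence is finite-dimensional. The target is isomorphic to $M_{DD'}$, which lies in $\mathcal C$. Applying $(-)^\flat$ gives the result.
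\end{proof}

\section{Categorification of the Temperley-Lieb algebra}

\subsection{The diagram basis}

Let $\TL_n$ be the $\mathbb{Z}[\tau,\tau^{-1}]$-algebra with generators $b_1,\dots,b_n$ and relations
$$b_i^2=(1+\tau^{-2})b_i,\qquad b_ib_jb_i=b_i\ \ (|i-j|=1),\qquad b_ib_j=b_jb_i\ \ (|i-j|>1).$$
Let $\cW_c$ be the set of \textbf{fully commutative} elements of $\cW$, those whose reduced expressions differ only by commutations. For $w\in\cW_c$ with reduced expression $s_{i_1}\cdots s_{i_m}$, put
$$b_w=b_{i_1}\cdots b_{i_m},\qquad D_w=E_{i_1}\cdots E_{i_m},\qquad B_w=B_{i_1}\ast\cdots\ast B_{i_m},$$
with $b_e=1$, $D_e=\mathbf 1$ and $B_e=\Rb$. We use the classical description of $\TL_n$ by diagrams (see \cite{Ka}, \cite{FG} and \cite[\S5.7]{KT}).

\begin{thm}\label{thm:diag}
The element $b_w$ and the diagram $D_w$ depend only on $w$. The map $w\mapsto D_w$ is a bijection from $\cW_c$ onto the set of diagrams without circles. The $b_w$ form a basis of $\TL_n$, and if $D_wD_{w'}$ consists of $D_{w''}$ and $c$ circles, then $b_wb_{w'}=(1+\tau^{-2})^c\,b_{w''}$.
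\end{thm}

The basis $\{b_w\}$ is called the \textbf{Kazhdan-Lusztig basis}, and the $B_w$ are the \textbf{fully commutative bimodules}. By corollary \ref{cor:word} we have $B_w\cong M_{D_w}$.

\subsection{Indecomposability}

\begin{prop}\label{prop:indec}
Let $w,w'\in\cW_c$ and $m\in\mathbb Z$.
\begin{enumerate}
\item The bimodule $B_w$ has endomorphism ring $k$, so it is indecomposable.
\item If $B_w\cong B_{w'}[m]$, then $w=w'$ and $m=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $D=D_w$ and $D'=D_{w'}$.

(1) The bimodule $M_D$ is generated by $1$. This is clear if $D=\mathbf 1$. Otherwise, every component $p$ of $D$ meets the top or the bottom, so $y_p$ lies in the image of $\rho_{\ell_D}$ or of $\rho_{r_D}$ by lemma \ref{lem:key}, and these elements generate the algebra $M_D$. The degree zero part of $M_D$ is $k\cdot1$, so every endomorphism is a scalar.

(2) Comparing lowest degrees gives $m=0$. Suppose that $D$ has a cup $p$, with ends $a$ and $b$. Then $\rho_{\ell_D}(x_a-x_b)=\pm2y_p$ does not lie in the image $A(r_D(N))$ of $\rho_{r_D}$. So the two actions on $M_D$ differ, and $M_D\not\cong\Rb$. The same applies to $D'$, and we may assume that both diagrams are proper.

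Comparing annihilators gives $Z_{\ell_D}=Z_{\ell_{D'}}$ and $Z_{r_D}=Z_{r_{D'}}$. By the last assertion of lemma \ref{lem:key}, the diagrams $D$ and $D'$ have the same cups and the same caps. The remaining top and bottom points must be joined in order. Hence $D=D'$ and $w=w'$.
\end{proof}

\begin{rmq}
For $w\neq e$, formula \eqref{eq:Vab} shows that the left annihilator of $B_w$ is the ideal of $\bigcap V_{(a,b)}$, where $(a,b)$ runs over the cups of $D_w$. The right annihilator is given in the same way by the caps. This recovers the description in \cite[\S3.3]{G}.
\end{rmq}

\subsection{The categorification theorem}

\begin{nota}
Let $\mathcal{B}_{\TL_n}$ be the smallest full subcategory of graded $\Rb$-bimodules which contains the $\ast$-products of fully commutative bimodules and is closed under isomorphisms, shifts, finite direct sums and direct summands. We write $\langle\mathcal{B}_{\TL_n}\rangle$ for its split Grothendieck group and $\langle B\rangle$ for the class of an object $B$.
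\end{nota}

\begin{thm}[Gobet]\label{thm:main}
The bimodules $B_w[m]$, for $w\in\cW_c$ and $m\in\mathbb Z$, form a complete and irredundant list of the indecomposable objects of $\mathcal{B}_{\TL_n}$. The product $\ast$, extended bilinearly from these objects, makes $\mathcal{B}_{\TL_n}$ an additive monoidal category. There is an isomorphism of $\mathbb{Z}[\tau,\tau^{-1}]$-algebras
$$\mathcal{E}:\TL_n\overset{\sim}{\longrightarrow}\langle\mathcal{B}_{\TL_n}\rangle$$
with $\mathcal{E}(b_w)=\langle B_w\rangle$ for all $w\in\cW_c$ and $\mathcal{E}(\tau)=\langle\Rb[1]\rangle$.
\end{thm}

\begin{proof}
By proposition \ref{prop:glue} and \eqref{eq:circle}, every $\ast$-product of fully commutative bimodules is a finite direct sum of shifts of some $B_w$. Finitely generated graded bimodules form an abelian category with finite-dimensional morphism spaces, so the Krull-Schmidt theorem holds for them. The first assertion therefore follows from proposition \ref{prop:indec}. By proposition \ref{prop:mor}, the bilinear extension of $\ast$ is the restriction of $\odot$, which gives the second.

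Let $\tau$ act on $\langle\mathcal{B}_{\TL_n}\rangle$ by the shift $[1]$. By the first assertion, the classes $\langle B_w\rangle$ form a $\mathbb{Z}[\tau,\tau^{-1}]$-basis. So $b_w\mapsto\langle B_w\rangle$ defines an isomorphism $\mathcal E$ of $\mathbb{Z}[\tau,\tau^{-1}]$-modules, which sends $1$ to $\langle\Rb\rangle$ and $\tau$ to $\langle\Rb[1]\rangle$. If $D_wD_{w'}$ consists of $D_{w''}$ and $c$ circles, then proposition \ref{prop:glue} and \eqref{eq:circle} give
$$\langle B_w\ast B_{w'}\rangle=\langle M_{D_wD_{w'}}\rangle=(1+\tau^{-2})^c\,\langle B_{w''}\rangle .$$
By theorem \ref{thm:diag} this equals $\mathcal{E}(b_wb_{w'})$. Hence $\mathcal E$ is an isomorphism of algebras.
\end{proof}

\begin{thebibliography}{9}

\bibitem{E} B. Elias, \textsl{A diagrammatic Temperley-Lieb categorification}, Int. J. Math. Math. Sci. 2010, Article ID 530808.

\bibitem{FG} C. K. Fan, R. M. Green, \textsl{Monomials and Temperley-Lieb algebras}, J. Algebra 190 (1997), 498--517.

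\bibitem{G} T. Gobet, \textsl{Categorification of the Kazhdan-Lusztig basis of the Temperley-Lieb algebra by bimodules}, arXiv:1212.2336 (2012). Section numbers refer to this text. See also \textsl{Categorification of the Temperley-Lieb algebra by bimodules}, J. Algebra 419 (2014).

\bibitem{KT} C. Kassel, V. Turaev, \textsl{Braid groups}, Graduate Texts in Mathematics 247, Springer, 2008.

\bibitem{Ka} L. H. Kauffman, \textsl{An invariant of regular isotopy}, Trans. Amer. Math. Soc. 318 (1990), 417--471.

\bibitem{K1} M. Khovanov, \textsl{A functor-valued invariant of tangles}, Algebr. Geom. Topol. 2 (2002), 665--741.

\bibitem{K2} M. Khovanov, \textsl{Crossingless matchings and the cohomology of $(n,n)$ Springer varieties}, Commun. Contemp. Math. 6 (2004), 561--577.

\bibitem{K3} M. Khovanov, \textsl{Link homology and Frobenius extensions}, Fund. Math. 190 (2006), 179--190.

\bibitem{S} W. Soergel, \textsl{Kazhdan-Lusztig-Polynome und unzerlegbare Bimoduln \"uber Polynomringen}, J. Inst. Math. Jussieu 6 (2007), 501--525.

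\end{thebibliography}
\end{document}
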